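\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof. }}

\begin{document}

\begin{center}
{\Large\bf Level-rank dualities of supersymmetric coset\\ vertex operator superalgebras}
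\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} We prove that the four series of level-rank dualities proposed by Fuchs and Schweigert for $N=2$ coset models of types $B$, $C$ and $D$ are isomorphisms of $N=2$ vertex operator superalgebras. They are special cases of a duality for all orthogonal and symplectic isotropic flag manifolds. In the orthogonal case we determine exactly when the duality holds without a simple current extension. We also obtain dualities between extended cosets of different types, including three exceptional ones.

\section{Introduction}

The coset construction of Kazama and Suzuki [KS] is one of the main sources of $N=2$ superconformal field theories. It attaches a vertex operator superalgebra with distinguished supercurrents to a flag manifold $G/H$ and a level $k$. Different data can give the same theory, so a basic problem is to find and prove the coincidences. The best known one concerns the complex Grassmannian cosets $SU(m+n)_{k}/S(U(m)\times U(n))$, which are symmetric in $m$, $n$ and $k$. This symmetry was noticed in [KS], studied on primary fields in [NS], and proved in the setting of conformal nets by Xu [X].

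For the other classical types, Fuchs and Schweigert [FS] proposed the following identifications:
\begin{eqnarray}
(B,2n+1,2k+1)&\simeq&(B,2k+1,2n+1),\label{fs1}\\
(B,2n,2k+1)&\simeq&(B,2k+1,2n)|_{D},\label{fs2}\\
(BB,n+2,1)&\simeq&(CC,2,2n+1),\label{fs3}\\
(CC,n,k)&\simeq&(CC,k+1,n-1).\label{fs4}
\end{eqnarray}
Here $(B,m,k)$, $(BB,n,k)$ and $(CC,n,k)$ are the level $k$ models of the pairs
$$(so_{m+2},\;so_{m}\oplus gl_{1}),\qquad (so_{2n+1},\;so_{2n-3}\oplus gl_{2}),\qquad (sp_{2n},\;sp_{2n-2}\oplus gl_{1}),$$
respectively. The subscript $D$ means that the affine algebra in the numerator is extended by a simple current of order two. The evidence in [FS] consists of maps between primary fields which respect data such as the fusion rules. Such data do not determine a vertex operator superalgebra, and to our knowledge isomorphisms of the algebras themselves have not been established.

In this paper we construct these isomorphisms, in greater generality. Let $\fl$ be a Levi subalgebra of $gl_{r}$, $r\ge 1$, and let $m,k$ be positive integers. Denote by $\cO_{\fl}(m,k)$ and $\cS_{\fl}(m,k)$ the level $k$ cosets of
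$$(so_{m+2r},\;so_{m}\oplus\fl)\qquad\mbox{and}\qquad (sp_{2m+2r},\;sp_{2m}\oplus\fl),$$
and by $\tilde{\cO}_{\fl}(m,k)$ the first coset with extended numerator. With the complex structures specified in Section 4.1, we prove the following statements about $N=2$ vertex operator superalgebras.

(1) $\cS_{\fl}(m,k)\simeq\cS_{\fl}(k,m)$ and $\tilde{\cO}_{\fl}(m,k)\simeq\tilde{\cO}_{\fl}(k,m)$ for all $m,k$.

(2) $\cO_{\fl}(m,k)\simeq\cO_{\fl}(k,m)$ if and only if $mk$ is odd or $m=k$.

(3) $\cO_{\fl}(m,k)\simeq\tilde{\cO}_{\fl}(k,m)$ if $m$ is even and $k$ is odd.

\noindent
In the trivial case $m=k$ of (2), the same complex structure is used on both sides. These statements contain (\ref{fs1})--(\ref{fs4}). They also decide the case in which $m$ and $k$ are both even, which is absent from that list.

The proof realizes both sides as one subalgebra of a free fermion algebra, namely a coset {\em at level zero} of a larger Lie algebra. In this realization the level becomes the size of a diagonal block. The supercurrent becomes the cubic element formed from the structure constants, which does not distinguish the two blocks.

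The comparison of bosonic cosets inside a common fermion algebra goes back to Altschuler [A]. It relies on the symmetric space theorem [GNO] and on affine dual pairs [H]; see [JL] for vertex operator algebras of types $B$ and $D$. Our identity for the supercurrent is a form of the transitivity of cubic Dirac operators (cf.\ [Ko], [KMP]). The same argument applies to any two symmetric subalgebras containing a common subalgebra, and this gives further dualities between cosets of different types.

In Section 2 we review free fermions and the Kazama--Suzuki construction. Section 3 contains the reduction to level zero and the computation of the commutants that occur in it. In Section 4 we derive the dualities type by type.

\section{Free fermions and supersymmetric cosets}

This section fixes notation and recalls known results. All vector spaces are complex, and we write $Y(v,z)=\sum_{n}v_{n}z^{-n-1}$. The Killing form of a Lie algebra $\fg$ is denoted by $\kappa_{\fg}$. Our reference for affine Lie algebras is [K].

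\subsection{The vertex operator superalgebra $F(U)$}

Let $U$ be a finite-dimensional vector space with a nondegenerate symmetric bilinear form. The free fermion algebra $F(U)$ is generated by odd vectors $\bar{u}$ of weight $1/2$, linear in $u\in U$, with $\bar{u}_{0}\bar{v}=(u,v){\bf 1}$. For $x,y,\dots,w\in U$ we write
$$\bar{x}\,\bar{y}\cdots\bar{w}=\bar{x}_{-1}\bar{y}_{-1}\cdots\bar{w}_{-1}{\bf 1}.$$
This embeds $\Lambda^{j}U$ in $F(U)_{(j/2)}$. The group $O(U)$ acts on $F(U)$ by automorphisms, and $F(U\oplus U')=F(U)\otimes F(U')$ for an orthogonal sum.

Let $\{u_{i}\}$ be an orthonormal basis of $U$. For $A\in so(U)$ set
\begin{equation}\label{esigma}
\sigma_{U}(A)=\frac{1}{2}\sum_{i}\overline{Au_{i}}\;\overline{u_{i}}\in F(U)_{(1)}.
\end{equation}
Then $\sigma_{U}(A)_{0}$ is the derivation of $F(U)$ induced by $A$. The vectors $\sigma_{U}(A)$ satisfy the affine commutation relations for the form $\frac{1}{2}\tr_{U}(AA')$.

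\subsection{The Kazama--Suzuki construction}

Let $\fg$ be a reductive Lie algebra with a nondegenerate symmetric invariant form $B$. Orthonormal bases are taken with respect to $B$.

\begin{de}
{\em A {\em $(\fg,B)$-algebra} is a vertex operator superalgebra $V$ with a linear map $a\mapsto\hat{a}$ from $\fg$ to the even part of $V_{(1)}$, subject to two conditions. The vectors $\hat{a}$ satisfy the affine commutation relations for the form $B-\frac{1}{2}\kappa_{\fg}$. The Virasoro element is the Sugawara element $\omega_{V}=\frac{1}{2}\sum_{i}(\hat{a}_{i})_{-1}\hat{a}_{i}$, where $\{a_{i}\}$ is an orthonormal basis of $\fg$.}
\end{de}

For simple $\fg$, the simple affine vertex operator algebra of level $k$ is an example, with $B$ equal to $k+h^{\vee}$ times the normalized form. For semisimple $\fg$, the trivial algebra $\C$ is a $(\fg,\frac{1}{2}\kappa_{\fg})$-algebra. We call this the case of level zero.

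Let $V$ be a $(\fg,B)$-algebra, let $\fh$ be a reductive subalgebra on which $B$ is nondegenerate, and set $\fp=\fh^{\perp}$. For $a\in\fh$ put
$$J(a)=\hat{a}\otimes{\bf 1}+{\bf 1}\otimes\sigma_{\fp}(\ad a)\in V\otimes F(\fp).$$
The {\em supersymmetric coset} is the commutant
\begin{equation}
K(V;\fg,\fh)=\{v\in V\otimes F(\fp)\;|\;J(a)_{n}v=0\ \mbox{ for }a\in\fh,\ n\ge 0\}.
\end{equation}
Its Virasoro element is
\begin{equation}\label{eomega}
\omega=\omega_{V}+\omega_{F(\fp)}-\frac{1}{2}\sum_{i}J(h_{i})_{-1}J(h_{i}),
\end{equation}
where $\{h_{i}\}$ is an orthonormal basis of $\fh$. Its grading is the one inherited from $V\otimes F(\fp)$. For an orthonormal basis $\{p_{i}\}$ of $\fp$, set
\begin{equation}\label{etau}
\tau=\sum_{i}\hat{p}_{i}\otimes\overline{p_{i}}
-\frac{1}{6}\sum_{i,j,l}B([p_{i},p_{j}],p_{l})\,{\bf 1}\otimes\overline{p_{i}}\;\overline{p_{j}}\;\overline{p_{l}}.
\end{equation}

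A {\em polarization} is a decomposition $\fp=\fp^{+}\oplus\fp^{-}$ into $\fh$-stable isotropic Lie subalgebras. Its {\em charge operator} $f$ is the derivation of $V\otimes F(\fp)$ which vanishes on $V$ and satisfies $f\bar{u}=\pm\bar{u}$ for $u\in\fp^{\pm}$. The following theorem is due to Kac and Todorov [KT] and to Kazama and Suzuki [KS]. See also [KMP] for part (1).

\begin{thm}\label{tks}
(1) The vector $\tau$ lies in $K(V;\fg,\fh)$ and is an $N=1$ superconformal vector with $\tau_{0}\tau=2\omega$.

(2) Given a polarization, we have $\tau=\tau^{+}+\tau^{-}$ with $f\tau^{\pm}=\pm\tau^{\pm}$. The vectors $\tau^{\pm}$ lie in $K(V;\fg,\fh)$ and are the supercurrents of an $N=2$ superconformal structure.
\end{thm}

An {\em $N=1$ isomorphism} is an isomorphism of vertex operator superalgebras which preserves $\tau$. An {\em $N=2$ isomorphism} preserves both $\tau^{+}$ and $\tau^{-}$, and hence the whole $N=2$ structure that they generate.

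\section{Reduction to level zero}

\subsection{Cosets associated to symmetric pairs}

Let $\fs$ be a semisimple Lie algebra and put $B=\frac{1}{2}\kappa_{\fs}$. Let $\fs=\fa\oplus\fq$ be the decomposition into the $+1$ and $-1$ eigenspaces of an involution. Suppose that $\fa=\fg\oplus\fb$ is an orthogonal sum of ideals, where $\fb=0$ is allowed. Set
\begin{equation}\label{eV}
V=\{v\in F(\fq)\;|\;\sigma_{\fq}(\ad b)_{n}v=0\ \mbox{ for }b\in\fb,\ n\ge 0\},
\end{equation}
and put $\hat{a}=\sigma_{\fq}(\ad a)$ for $a\in\fa$.

\begin{thm}\label{tzero}
The algebra $V$ is a $(\fg,B)$-algebra. Let $\fh\subset\fg$ be a reductive subalgebra on which $B$ is nondegenerate, and let $\fp$ be its orthogonal complement in $\fg$. Then
\begin{equation}\label{ezero}
K(V;\fg,\fh)=K(\C;\fs,\fh\oplus\fb)
\end{equation}
as subalgebras of $F(\fq)\otimes F(\fp)=F(\fq\oplus\fp)$, and the two sides have the same vector $\tau$.
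\end{thm}

\pf For $a,a'\in\fa$ we have
$$\frac{1}{2}\tr_{\fq}(\ad a\,\ad a')=B(a,a')-\frac{1}{2}\kappa_{\fa}(a,a').$$
Hence the vectors $\hat{a}$ for $a\in\fg$ satisfy the required relations. They commute with the vectors $\hat{b}$ for $b\in\fb$, so they lie in $V$.

Since $[\fq,\fq]\subset\fa$, the vector $\tau$ of $K(\C;\fs,\fa)$ is zero. By Theorem \ref{tks} and (\ref{eomega}), $\omega_{F(\fq)}$ is therefore the sum of the Sugawara elements of $\fg$ and $\fb$. (This is the theorem of [GNO].) Thus the Virasoro element of $V$ is the Sugawara element of $\fg$, which proves the first assertion.

The orthogonal complement of $\fh\oplus\fb$ in $\fs$ is $\fq\oplus\fp$. As $\fb$ acts trivially on $\fp$, the commutant of its currents in $F(\fq\oplus\fp)$ is $V\otimes F(\fp)$. For $a\in\fh$ we have $\sigma_{\fq\oplus\fp}(\ad a)=J(a)$. This proves (\ref{ezero}).

Now compute $\tau$ for the right-hand side, using orthonormal bases $\{p_{i}\}$ of $\fp$ and $\{q_{j}\}$ of $\fq$. Only the cubic part of (\ref{etau}) is present. The alternating form $B([x,y],z)$ is invariant under the involution, so the terms with an odd number of vectors from $\fq$ vanish. The terms with no vector from $\fq$ give the cubic part of $\tau$ for the left-hand side. By (\ref{esigma}), the terms with two vectors from $\fq$ give
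$$-\frac{1}{2}\sum_{i,j,l}B([p_{i},q_{j}],q_{l})\,\overline{p_{i}}\;\overline{q_{j}}\;\overline{q_{l}}
=\frac{1}{2}\sum_{i,j}\overline{[p_{i},q_{j}]}\;\overline{q_{j}}\;\overline{p_{i}}
=\sum_{i}\hat{p}_{i}\otimes\overline{p_{i}}.$$
This is the remaining part of (\ref{etau}). $\;\;\Box$

\subsection{The orthogonal and symplectic commutants}

For an orthogonal or symplectic space $U$, let $\fg(U)$ denote $so(U)$ or $sp(U)$. The nonzero weights of $U$ are written $\pm\epsilon_{i}$ as usual.

Let $k$ be a positive integer. We write $L(U,k)$ for the simple affine vertex operator algebra of $\fg(U)$ with respect to the form $\frac{k}{2}\tr_{U}$ in the orthogonal case, where we assume $\dim U\ge 3$, and $k\tr_{U}$ in the symplectic case. This is level $k$, with the customary convention that $so_{3}$ at level $k$ is $sl_{2}$ at level $2k$. The standard module of highest weight $\lambda$ is denoted by $L(U,k;\lambda)$.

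Let $U$ and $W$ be spaces of the same type. In Section 3.1 take
$$\fs=\fg(U\oplus W),\qquad\fg=\fg(U),\qquad\fb=\fg(W),\qquad\fq\simeq U\otimes W.$$
The next result can be read off from the branching rules in [H]. We give a direct proof which also covers the small ranks.

\begin{prop}\label{pcomm}
Let $V$ be defined by (\ref{eV}).

(1) If $U\ne 0$ and $W$ are symplectic and $\dim W=2k$, then $V=L(U,k)$.

(2) If $U$ and $W$ are orthogonal, $\dim U\ge 3$ and $\dim W=k$, then
$$V=L(U,k)\oplus L(U,k;k\epsilon_{1}).$$
The group $O(W)$ acts trivially on the first summand and by the determinant on the second. The lowest weight of the second summand is $k/2$. Its lowest weight space is
$$H^{k}(U)\otimes\Lambda^{k}W\subset\Lambda^{k}(U\otimes W),$$
where $H^{k}(U)\subset S^{k}U$ is the space of traceless tensors.
\end{prop}

\pf The $\hat{\fg}$-module $F(\fq)$ is unitary and has finite-dimensional homogeneous subspaces. Hence $V$ is a direct sum of standard modules, and the currents generate $L(U,k)$.

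Let $v\in V$ be a highest weight vector of $\fg$-weight $\lambda=\sum\lambda_{i}\epsilon_{i}$ and conformal weight $h$. The $\lambda_{i}$ are integers, and integrability gives $|\lambda_{i}|\le k$. Each fermion creation operator has $\fg$-weight $0$ or $\pm\epsilon_{i}$, and raises the conformal weight by at least $1/2$. Therefore
\begin{equation}\label{elower}
h\ge\frac{1}{2}\sum_{i}|\lambda_{i}|.
\end{equation}
On the other hand, Theorem \ref{tzero} shows that $h$ is given by the Sugawara formula.

In case (1), let $\dim U=2u$. Then
$$h=\frac{1}{2}\sum_{i}\lambda_{i}\cdot\frac{\lambda_{i}+2u+2-2i}{2(u+k+1)}.$$
Every fraction in this sum is less than $1$. So (\ref{elower}) forces $\lambda=0$ and $h=0$, and thus $v\in\C{\bf 1}$.

In case (2), let $\dim U=u$. A coordinate $\lambda_{i}$ can be negative only if $2i=u$, so
$$h=\frac{1}{2}\sum_{i}|\lambda_{i}|\cdot\frac{|\lambda_{i}|+u-2i}{k+u-2}.$$
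Every fraction in this sum is at most $1$, with equality only for $i=1$ and $\lambda_{1}=k$. By (\ref{elower}), either $v\in\C{\bf 1}$, or $\lambda=k\epsilon_{1}$ and $h=k/2$. In the latter case $v$ is a multiple of
$$x=\overline{e\otimes w_{1}}\cdots\overline{e\otimes w_{k}},$$
where $e\in U$ has weight $\epsilon_{1}$ and $\{w_{j}\}$ is a basis of $W$. Thus $L(U,k;k\epsilon_{1})$ occurs at most once, and no other nontrivial standard module occurs.

The group $O(W)$ acts on $x$ by the determinant, so the zero modes of $\fb$ annihilate $x$. The positive modes of $\fb$ preserve the $\fg$-weight and lower the conformal weight. They annihilate $x$ by (\ref{elower}), which holds for every weight vector of $F(\fq)$. Hence $x\in V$.

Since $O(W)$ fixes the currents of $\fg$, it fixes $L(U,k)$ pointwise. So $x\notin L(U,k)$, the second summand does occur, and $O(W)$ acts on it by the determinant. Finally, $x$ is a nonzero multiple of $e^{k}\otimes(w_{1}\wedge\cdots\wedge w_{k})$, which generates the $\fg$-module $H^{k}(U)\otimes\Lambda^{k}W$. $\;\;\Box$

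We denote the algebra $V$ of part (2) by $\tilde{L}(U,k)$.

\begin{rem}\label{rD}
{\em The module $L(U,k;k\epsilon_{1})$ is a simple current of order two, and $L(U,k)\oplus L(U,k;k\epsilon_{1})$ is a simple vertex operator superalgebra; see [L]. Such a structure is unique up to rescaling the second summand. The product of two nonzero vectors of the simple algebra $F(\fq)$ is nonzero, so $\tilde{L}(U,k)$ is this extension. For even $k$ it is the extension indicated by $D$ in (\ref{fs2}).}
\end{rem}

\section{Dualities}

\subsection{A common realization}

Let $U_{1}$, $U_{2}$ and $N$ be nonzero spaces, all orthogonal or all symplectic, with $\dim N\ge 2$. Let the dimensions of $U_{1},U_{2}$ be $m,k$ in the orthogonal case and $2m,2k$ in the symplectic case. Let $\fl\subset\fg(N)$ be a reductive subalgebra on which the trace form is nondegenerate. For $i=1,2$ put
$$\fg_{i}=\fg(U_{i}\oplus N),\qquad\fh_{i}=\fg(U_{i})\oplus\fl,$$
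and let $\fp_{i}$ be the orthogonal complement of $\fh_{i}$ in $\fg_{i}$.

\begin{de}
{\em We denote $K(L(U_{1}\oplus N,k);\fg_{1},\fh_{1})$ by $\cO_{\fl}(m,k)$ in the orthogonal case and by $\cS_{\fl}(m,k)$ in the symplectic case. In the orthogonal case we also set
$$\tilde{\cO}_{\fl}(m,k)=K(\tilde{L}(U_{1}\oplus N,k);\fg_{1},\fh_{1}).$$
The algebras with arguments $(k,m)$ are formed in the same way from $\fg_{2}$ and $\fh_{2}$ at level $m$.}
\end{de}

To obtain $N=2$ structures, suppose that $N=N^{+}\oplus N^{-}$ with $N^{\pm}$ isotropic of dimension $r$. Let $\xi\in\fg(N)$ act as $\pm1$ on $N^{\pm}$. Its centralizer in $\fg(N)$ is $gl_{r}$. We speak of the {\em flag case} when $\fl$ is a Levi subalgebra of $gl_{r}$. Then $\xi\in\fl$, and we fix a decomposition $gl_{r}=\fn^{-}\oplus\fl\oplus\fn^{+}$ in which $\fn^{\pm}$ are opposite nilradicals.

Let $\fg_{i}(j)$ be the eigenspace of $\ad\xi$ in $\fg_{i}$ with eigenvalue $j$, and set
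\begin{equation}\label{epol}
\fp_{1}^{\pm}=\fg_{1}(\pm1)\oplus\fg_{1}(\pm2)\oplus\fn^{\pm},\qquad
\fp_{2}^{\pm}=\fg_{2}(\mp1)\oplus\fg_{2}(\mp2)\oplus\fn^{\pm}.
\end{equation}
The spaces $\fp_{i}^{\pm}$ are opposite nilradicals for the Levi subalgebra $\fh_{i}$, so they form polarizations.

Now set
$$\fs=\fg(U_{1}\oplus N\oplus U_{2}),\qquad\fr=\fg(U_{1})\oplus\fl\oplus\fg(U_{2}),\qquad\cC=K(\C;\fs,\fr)\subset F(\fr^{\perp}).$$

\begin{prop}\label{pcommon}
There are $N=1$ isomorphisms
$$\cS_{\fl}(m,k)\simeq\cC\simeq\cS_{\fl}(k,m)\qquad\mbox{and}\qquad
\tilde{\cO}_{\fl}(m,k)\simeq\cC\simeq\tilde{\cO}_{\fl}(k,m)$$
in the symplectic and orthogonal cases, respectively. In the flag case the composite maps are $N=2$ isomorphisms for the polarizations (\ref{epol}).
\end{prop}

\pf Both $\fg_{1}\oplus\fg(U_{2})$ and $\fg_{2}\oplus\fg(U_{1})$ are symmetric subalgebras of $\fs$, and
$$\fh_{1}\oplus\fg(U_{2})=\fr=\fh_{2}\oplus\fg(U_{1}).$$
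The first assertion follows by applying Theorem \ref{tzero} and Proposition \ref{pcomm} to each of them.

In the flag case, the charge operator of $\fp_{i}^{\pm}$ is the restriction of a derivation $f_{i}$ of $F(\fr^{\perp})$. This derivation acts as $\pm1$ on $\fp_{i}^{\pm}$ and as zero on the orthogonal complement of $\fp_{i}$. Note that $\fg_{1}(\pm2)=\fg_{2}(\pm2)\subset\fg(N)$. The space $\fr^{\perp}$ is the direct sum of the subspaces in the following table, which lists the eigenvalues on each:
$$\begin{array}{c|ccccc}
 &\fg_{1}(\pm1)&\fg_{2}(\pm1)&\fg_{1}(\pm2)&\fn^{\pm}&U_{1}\otimes U_{2}\\ \hline
f_{1}&\pm1&0&\pm1&\pm1&0\\
f_{2}&0&\mp1&\mp1&\pm1&0\\
\ad\xi&\pm1&\pm1&\pm2&0&0
\end{array}$$
Thus $f_{1}-f_{2}=J(\xi)_{0}$, which vanishes on $\cC$ because $\xi\in\fr$. Hence the two decompositions $\tau=\tau^{+}+\tau^{-}$ coincide. $\;\;\Box$

\begin{rem}\label{rpol}
{\em If $\fl=gl_{r}$, an isometry of $N$ exchanging $N^{+}$ and $N^{-}$ normalizes $\fr$. It induces an automorphism of $\cC$ which exchanges $\tau^{+}$ and $\tau^{-}$ and commutes with the isometry groups of $U_{1}$ and $U_{2}$. So in this case the polarization $\fg_{i}(\pm1)\oplus\fg_{i}(\pm2)$ may be used on both sides, here and below.}
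\end{rem}

When $\fl=\fg(N)$, the definition of $\cC$ is symmetric in all three spaces. This gives the real and quaternionic analogues of the Grassmannian symmetry of [KS].

\begin{coro}
Up to $N=1$ isomorphism, the level $k$ coset of $(sp_{2m+2n},sp_{2m}\oplus sp_{2n})$ is symmetric in $m,n,k\ge 1$. The level $k$ coset of $(so_{m+n},so_{m}\oplus so_{n})$ with extended numerator is symmetric in $m,n,k\ge 2$. $\;\;\Box$
\end{coro}

\subsection{Type $C$}

In the symplectic case Proposition \ref{pcommon} is already the desired duality. We now describe its effect on branching spaces. Let $\dim N=2r$. We use the following decomposition from [H]. For symplectic spaces $U$ and $W$ of dimensions $2u$ and $2k$,
\begin{equation}\label{ehas}
F(U\otimes W)=\bigoplus_{\lambda}L(U,k;\lambda)\otimes L(W,u;\lambda^{t}).
\end{equation}
Here $\lambda$ runs through the Young diagrams with at most $u$ rows and $k$ columns, and $\lambda^{t}$ is the transpose.

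Let $\lambda$ have at most $m+r$ rows and $k$ columns, and let $\mu$ have at most $m$ rows and $k+r$ columns. For an $\hat{\fl}$-module $E$, define the $\cS_{\fl}(m,k)$-module
$$M_{m,k}(\lambda;\mu,E)={\rm Hom}_{\hat{\fh}_{1}}\bigl(L(U_{1},k+r;\mu)\otimes E,\;L(U_{1}\oplus N,k;\lambda)\otimes F(\fp_{1})\bigr).$$

\begin{thm}\label{tC}
For all $m,k\ge1$ there is an $N=1$ isomorphism $\cS_{\fl}(m,k)\simeq\cS_{\fl}(k,m)$, which is an $N=2$ isomorphism in the flag case. Under it,
$$M_{m,k}(\lambda;\mu,E)\simeq M_{k,m}(\mu^{t};\lambda^{t},E).$$
\end{thm}

\pf Only the last assertion remains to be proved. Consider the $\cC$-module
$${\rm Hom}_{\hat{\fr}}\bigl(L(U_{1},k+r;\mu)\otimes E\otimes L(U_{2},m+r;\lambda^{t}),\;F(\fr^{\perp})\bigr).$$
Applying (\ref{ehas}) to $(U_{1}\oplus N)\otimes U_{2}$ identifies it with the left-hand side. Applying (\ref{ehas}) to $(U_{2}\oplus N)\otimes U_{1}$ identifies it with the right-hand side. $\;\;\Box$

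\subsection{Types $B$ and $D$}

Here we determine when the extension of the numerator can be removed.

\begin{thm}\label{tBD}
In the orthogonal flag case the following statements hold.

(1) If $m$ and $k$ are odd, there is an $N=2$ isomorphism $\cO_{\fl}(m,k)\simeq\cO_{\fl}(k,m)$.

(2) If $m$ is even and $k$ is odd, there is an $N=2$ isomorphism $\cO_{\fl}(m,k)\simeq\tilde{\cO}_{\fl}(k,m)$.

(3) If $mk$ is even and $m\ne k$, then $\cO_{\fl}(m,k)$ and $\cO_{\fl}(k,m)$ have different graded dimensions, so they are not isomorphic.
\end{thm}

\pf The group $O(U_{1})\times O(U_{2})$ normalizes $\fr$, so it acts on $\cC$. Its identity component acts trivially, because its Lie algebra acts by zero modes of currents of $\fr$. Hence all elements of determinant $-1$ in $O(U_{i})$ act on $\cC$ by the same automorphism $\rho_{i}$, and $\rho_{i}^{2}=1$.

Let $\cC^{ab}$, for $a,b\in\{+,-\}$, be the subspace on which $\rho_{1}$ and $\rho_{2}$ have signs $a$ and $b$. The group $O(U_{2})$ acts trivially on $\fp_{1}$, and $O(U_{1})$ acts trivially on $\fp_{2}$. By Proposition \ref{pcomm}(2), the identifications of Proposition \ref{pcommon} give
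\begin{equation}\label{esectors}
\cO_{\fl}(m,k)=\cC^{++}\oplus\cC^{-+},\qquad\cO_{\fl}(k,m)=\cC^{++}\oplus\cC^{+-}.
\end{equation}

The element $-1$ of $O(U_{1}\oplus N\oplus U_{2})$ acts trivially on $\fs$, and hence on $\cC$. The element $-1_{N}=e^{\pi i\xi}$ acts on $\cC$ as $e^{\pi iJ(\xi)_{0}}=1$. The elements $-1_{U_{1}}$ and $-1_{U_{2}}$ act as $\rho_{1}^{m}$ and $\rho_{2}^{k}$. Consequently
\begin{equation}\label{erel}
\rho_{1}^{m}\rho_{2}^{k}=1.
\end{equation}

If $m$ and $k$ are odd, (\ref{erel}) gives $\rho_{1}=\rho_{2}$. Then $\cC^{-+}=\cC^{+-}=0$, and (1) follows from (\ref{esectors}). If $m$ is even and $k$ is odd, (\ref{erel}) gives $\rho_{2}=1$. Then $\cO_{\fl}(m,k)=\cC$, which proves (2).

For (3), we claim that if $m$ is even, then $\cC^{-+}$ has lowest weight exactly $m/2$. View $\cC$ as $\tilde{\cO}_{\fl}(k,m)$. By Proposition \ref{pcomm}(2),
$$\cC^{-+}\subset L(U_{2}\oplus N,m;m\epsilon_{1})\otimes F(\fp_{2}),$$
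so its weights are at least $m/2$.

The invariants of $O(U_{2})\times O(N)$ in $S(U_{2}\oplus N)$ form a polynomial algebra on two quadratic generators. Since $S^{m}\simeq H^{m}\oplus S^{m-2}$, the invariants in $H^{m}(U_{2}\oplus N)$ have dimension $(m/2+1)-m/2=1$. Let $y$ be a nonzero invariant vector of the lowest weight space $H^{m}(U_{2}\oplus N)\otimes\Lambda^{m}U_{1}$. The zero modes of $\fh_{2}$ annihilate $y\otimes{\bf 1}$ by invariance, and the positive modes annihilate it because it has lowest weight. So $y\otimes{\bf 1}\in\cC$. This vector is fixed by $\rho_{2}$ and negated by $\rho_{1}$, which proves the claim.

By symmetry, $\cC^{+-}$ has lowest weight $k/2$ when $k$ is even. In (3) we may assume that $m$ is even, and that $k$ is odd or $k>m$. In both cases $\cC^{+-}$ has no nonzero vector of weight $m/2$, while $\cC^{-+}$ has one. The homogeneous subspaces of $\cC$ are finite-dimensional, so (3) follows from (\ref{esectors}). $\;\;\Box$

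\begin{rem}
{\em When $m$ and $k$ are both even, $\cO_{\fl}(m,k)$ and $\cO_{\fl}(k,m)$ are the fixed point subalgebras of two different commuting involutions of $\cC$. They have the common extension $\cC$ and the common subalgebra $\cC^{++}$.}
\end{rem}

\begin{coro}
Each of (\ref{fs1})--(\ref{fs4}) is realized by an $N=2$ isomorphism.
\end{coro}

\pf We choose the polarizations as in Remark \ref{rpol}. We have $(B,m,k)=\cO_{gl_{1}}(m,k)$, and by Remark \ref{rD} we have $(B,m,k)|_{D}=\tilde{\cO}_{gl_{1}}(m,k)$ for even $k$. Hence (\ref{fs1}) and (\ref{fs2}) follow from parts (1) and (2) of Theorem \ref{tBD}.

Part (1) also gives
$$(BB,n+2,1)=\cO_{gl_{2}}(2n+1,1)\simeq\cO_{gl_{2}}(1,2n+1).$$
The last algebra is the level $2n+1$ coset of $(so_{5},gl_{2})$. The roots of $gl_{2}$ are long, so an isomorphism $so_{5}\simeq sp_{4}$ carries $gl_{2}$ to $sp_{2}\oplus gl_{1}$. This gives (\ref{fs3}).

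Finally, $(CC,n,k)=\cS_{gl_{1}}(n-1,k)$, so (\ref{fs4}) follows from Theorem \ref{tC}. $\;\;\Box$

\subsection{Hermitian symmetric cosets of different types}

Let $\fs$ be any simple Lie algebra, and let $\xi\in\fs$ define a grading $\fs=\fs(-1)\oplus\fs(0)\oplus\fs(1)$. Let $s$ be an involution of $\fs$ fixing $\xi$, and put $s'=s\,e^{\pi i\ad\xi}$. Write $\fs=\fa\oplus\fq=\fa'\oplus\fq'$ for the eigenspace decompositions of $s$ and $s'$.

Decompose further into the $+1$ and $-1$ eigenspaces of $s$:
$$\fs(0)=\fh\oplus\fz,\qquad\fs(1)\oplus\fs(-1)=\fp\oplus\fp'.$$
Then $\fa=\fh\oplus\fp$ and $\fa'=\fh\oplus\fp'$. We use the polarizations
$$\fp^{\pm}=\fp\cap\fs(\pm1),\qquad\fp'^{\pm}=\fp'\cap\fs(\mp1).$$

\begin{thm}\label{tmixed}
There is an $N=2$ isomorphism $K(F(\fq);\fa,\fh)\simeq K(F(\fq');\fa',\fh)$.
\end{thm}

\pf By Theorem \ref{tzero} with $\fb=0$, both sides equal $K(\C;\fs,\fh)$ and have the same $\tau$. On $\fh^{\perp}=\fz\oplus\fp\oplus\fp'$ the two charge operators satisfy $f-f'=\ad\xi$. Since $\xi\in\fh$, they agree on $K(\C;\fs,\fh)$. $\;\;\Box$

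Let $\fg$ be the sum of the simple ideals of $\fa$ which do not commute with $\xi$, and write $\fa=\fg\oplus\fb$. Then $\fb\subset\fh$, and by Theorem \ref{tzero} the left-hand side above is $K(V;\fg,\fh\cap\fg)$, with $V$ as in (\ref{eV}). The algebra $V$ is a sum of standard $\hat{\fg}$-modules. This sum is finite, because the Sugawara grading of $V$ has finite-dimensional pieces.

The left-hand side is thus a Hermitian symmetric coset whose numerator has been replaced by a finite extension. The same holds for the right-hand side. In the following table a superscript in parentheses gives the level, and $n,a,b\ge3$.

\begin{coro}
In each row, the two cosets become $N=2$ isomorphic after finite extensions of their numerators.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\fs&\mbox{first coset}&\mbox{second coset}\\ \hline
sl_{2n}&so_{2n}^{(2n+2)}/gl_{n}&sp_{2n}^{(n-1)}/gl_{n}\\
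sp_{2a+2b}&(sp_{2a}^{(b)}\oplus sp_{2b}^{(a)})/(gl_{a}\oplus gl_{b})&sl_{a+b}^{(a+b+2)}/s(gl_{a}\oplus gl_{b})\\
so_{2a+2b}&(so_{2a}^{(2b)}\oplus so_{2b}^{(2a)})/(gl_{a}\oplus gl_{b})&sl_{a+b}^{(a+b-2)}/s(gl_{a}\oplus gl_{b})\\
E_{6}&(sl_{6}^{(6)}\oplus sl_{2}^{(10)})/(gl_{5}\oplus gl_{1})&so_{10}^{(4)}/gl_{5}\\
E_{7}&(so_{12}^{(8)}\oplus sl_{2}^{(16)})/(so_{10}\oplus gl_{1}\oplus gl_{1})&E_{6}^{(6)}/(so_{10}\oplus gl_{1})\\
E_{7}&sl_{8}^{(10)}/s(gl_{6}\oplus gl_{2})&so_{12}^{(8)}/gl_{6}
\end{array}$$
\end{coro}

\pf We apply Theorem \ref{tmixed}. In the first three rows, take $\xi$ with eigenvalues $\pm1/2$, of equal multiplicity, on the natural module. In the first row let $s$ have fixed algebra $so_{2n}\supset gl_{n}$; then $s'$ has fixed algebra $sp_{2n}$. In the next two rows let $s$ be conjugation by ${\rm diag}(1_{2a},-1_{2b})$; then $s'$ has fixed algebra $gl_{a+b}$.

In the last three rows, let $\varpi_{i}$ be the fundamental coweights in Bourbaki's numbering. Take $s=e^{\pi i\ad\eta}$, with
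$$(\xi,\eta)=(\varpi_{1},\varpi_{2}),\qquad(\varpi_{7},\varpi_{1}),\qquad(\varpi_{7},\varpi_{2}),$$
respectively. The extended Dynkin diagrams give the first three columns below:
$$\begin{array}{c|c|c|c|c}
\fa&\fh&\dim\fp^{+}&\dim\fp'^{+}&\fa'\\ \hline
sl_{6}\oplus sl_{2}&gl_{5}\oplus gl_{1}&6&10&so_{10}\oplus gl_{1}\\
so_{12}\oplus sl_{2}&so_{10}\oplus gl_{1}\oplus gl_{1}&11&16&E_{6}\oplus gl_{1}\\
sl_{8}&s(gl_{6}\oplus gl_{2})&12&15&so_{12}\oplus sl_{2}
\end{array}$$
The fourth column follows from $\dim\fs(1)=16$ for $E_{6}$ and $27$ for $E_{7}$. It gives $\dim\fa'=46$, $79$ and $69$, and these dimensions determine the symmetric subalgebras in the last column.

In all rows, the level of a simple ideal $\fg_{0}$ is read off from the form $\frac{1}{2}(\kappa_{\fs}-\kappa_{\fg_{0}})$. $\;\;\Box$

The central charges in the three exceptional rows are $10$, $16$ and $20$.

\end{document}
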